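\documentclass[aps,prl,onecolumn,amsfonts,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dislocation fronts and global modes below the absolute Eckhaus threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convective/absolute transition of the modulational instability of a traveling wave can be subcritical in the supercritical cubic complex Ginzburg-Landau equation. For large linear dispersion, global modes with a stationary dislocation front exist while the upstream wave is only convectively unstable, both on the line and in a long box. The front profile and its distance from the absolute threshold are obtained in closed form. The stability of these modes is left open.
\end{abstract}

\maketitle

A traveling wave that is Eckhaus unstable in a long channel can change its wavenumber through a row of spatio-temporal dislocations. Garnier, Chiffaudel and Daviaud observed such fronts in hydrothermal waves \cite{GCD,GCD2}. Their front velocities suggested that the convective/absolute transition is subcritical, and they asked for a theory of this effect. Numerical studies of the complex Ginzburg-Landau (CGL) equation had produced similar global modes \cite{TPK,CC99}, with an onset at the linear absolute threshold \cite{CC99}. A global mode is expected below that threshold when there is a pushed front, which is both faster and steeper than the linear one \cite{Chomaz,vS}. Pushed pattern-forming fronts are known for the invasion of a rest state \cite{vSH,ACR}. For the invasion of a wave, Eckmann and Gallay constructed fronts between periodic states of the real equation \cite{EG}, and defect-free fronts are described by a wavenumber equation \cite{LKK}. Simulations show holes and defects invading plane waves \cite{holes}, and bistability in a box with drift \cite{HTKP}. To our knowledge, no pushed dislocation front has been constructed for the cubic CGL equation. In this Letter we construct one, and we use it to obtain global modes in a finite box in the convective regime.

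\paragraph*{Setup.}
We consider
\begin{equation}
A_t+vA_x=(1+ib)A_{xx}+A-g|A|^2A,\qquad g=1+ic .
\label{cgl}
\end{equation}
Its plane waves are $A_k=a_ke^{i(kx-\omega_kt)}$, with $a_k^2=1-k^2$ and $\omega_k=vk+bk^2+ca_k^2$. The upstream wave has wavenumber $q>0$ and amplitude $a=a_q$. The control parameter is the drift $v$, so the convective side of the transition is that of larger $v$. For large $b$ and $c>0$ the unstable sidebands have finite wavenumber \cite{MV}. This is also the case in the experiment, and as in Ref.~\cite{GCD} we keep the name Eckhaus instability.

In a box $x_-\le x\le x_+$ we impose the wave at the inlet and use an outflow condition that every plane wave satisfies:
\begin{equation}
A=A_q\quad(x=x_-),\qquad AA_{xx}=A_x^2\quad(x=x_+).
\label{bc}
\end{equation}
We set $\eps=1/b$ and
\[
\kappa=\sqrt{2q^2-1},\qquad p=q+\kappa,\qquad s=3(q-\kappa),\qquad
\Gamma=\frac{3c+\sqrt{37+46c^2}}{6},
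\]
so that $1-\kappa^2=2a^2$ and $a^2=ps/3$. Finally, let
\begin{equation}
\Delta_0=\frac{3q-5\kappa}{\kappa}\left[\frac{18}{37}\,\Gamma\,(4q-5\kappa)-c\,(3q-4\kappa)\right].
\label{gap}
\end{equation}

\medskip\noindent{\bf Theorem.} {\em Let $c>0$ and $9/17<q^2<25/41$, that is, $q/3<\kappa<3q/5$. Then $\Delta_0>0$, and the following holds for all sufficiently large $b$.}

{\em (a) The wave $A_q$ is linearly unstable. Its convective/absolute transition occurs at $v_{\rm a}=2b\kappa+O(\eps)$, and the instability is convective for all $v>v_{\rm a}$.}

{\em (b) For some drift
\begin{equation}
v=v_{\rm a}+\Delta_0+O(\eps^{1/2}),
\label{vdag}
\end{equation}
Eq.~\eqref{cgl} has a solution on the line which is time-periodic up to a phase factor. It has exactly one dislocation per period, at a fixed point $x_F$. Its two main temporal harmonics have intensities $a^2(1-y)$ and $2a^2y$, up to $O(\eps^{1/2})$, where $y=[1+2e^{-\eps s(x-x_F)}]^{-1}$. Upstream it tends to $A_q$ at the exponential rate $\eps s/2+O(\eps^{3/2})$, which exceeds the rate $\eps\kappa+O(\eps^2)$ of the marginal linear mode. Downstream it tends to a spectrally stable plane wave with wavenumber $k_{\rm d}=-\kappa+O(\eps)$ and positive group velocity.}

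{\em (c) For all sufficiently large $-x_-$ and $x_+$, there is a drift of the form \eqref{vdag} at which the box problem \eqref{cgl}, \eqref{bc} has a global mode, time-periodic up to a phase factor. It has the same intensity profile and one dislocation per period, at a fixed point $x_F=O(b)$. At that drift, the linearization of the box problem about $A_q$ has no eigenvalue with $\re\lambda\ge0$.}
\medskip

The positive group velocity in (b) means that the front emits the downstream wave and is not fed from the outlet. The rest of the Letter proves the theorem. Constants $C$ and $O(\cdot)$ terms are uniform in $\eps$, except where $\eps$ is said to be fixed.

\paragraph*{Absolute instability.}
We use the usual saddle-point criterion \cite{AAKW}. Write $A=A_k(1+\psi)$. For $(\psi,\bar\psi)\propto e^{\lambda t+\nu x}$, the rate $\lambda$ is an eigenvalue of
\begin{equation}
\begin{pmatrix}P(\nu)-ga_k^2&-ga_k^2\\-\bar ga_k^2&\bar P(\nu)-\bar ga_k^2\end{pmatrix},
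\qquad P(\nu)=(1+ib)(\nu^2+2ik\nu)-v\nu ,
\label{mat}
\end{equation}
where $\bar P$ has the conjugate coefficients. Thus
\[
\lambda=\nu^2-(v+2bk)\nu-a_k^2\pm\sqrt{|g|^2a_k^4-B^2},\qquad
B=B_r+iB_i=b\nu^2+2k\nu-ca_k^2 .
\]
The real part $R\ge0$ of the square root satisfies $R\ge|B_i|$ and
\begin{equation}
(R^2-B_i^2)(R^2+B_r^2)=|g|^2a_k^4R^2 .
\label{R}
\end{equation}
For $k=q$ and $\nu=iq$ this gives $\re\lambda\ge q^2-a^2=\kappa^2$, so $A_q$ is unstable.

Now write $v=2b\kappa+\Delta$ and take $\nu=\eps\kappa+iQ$. Then $B_i=2pQ$, $B_r=-bQ^2-ca^2+O(\eps)$, and the larger growth rate is
\[
\re\lambda=-Q^2-2p\kappa-a^2+R-\eps\kappa\Delta+\eps^2\kappa^2 .
\]
If $|Q|\le Q_0$ with $Q_0$ small and fixed, Eq.~\eqref{R} gives $R\le a^2+p\kappa$. These modes are damped at a rate of order one. If $|Q|\ge Q_0$, it gives $R=2p|Q|+O(\eps^2)$. Since $p^2-2p\kappa=a^2$,
\begin{equation}
\re\lambda=-(|Q|-p)^2-\eps\kappa\Delta+O(\eps^2).
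\label{line}
\end{equation}
For $\Delta>C\eps$, perturbations therefore decay exponentially in the weight $e^{-\eps\kappa x}$.

This bound is sharp. For bounded $\Delta$, the larger eigenvalue equals $P-ga^2+O(\eps)$ and is analytic in a fixed disc about $\nu=-ip$. It has a nondegenerate saddle at $\nu=v/[2(1+ib)]-iq+O(\eps^2)$, whose real part is $\eps\kappa+O(\eps^2)$. On the vertical line through the saddle, Eq.~\eqref{line} holds with $p$ shifted by $O(\eps)$, and $\re\lambda$ is concave in the disc. The saddle and its conjugate are thus the highest points of that line. The growth rate at fixed $x$ is $-\eps\kappa\Delta+O(\eps^2)$, and its derivative in $v$ is $-\re\nu<0$. This proves (a).

Every wave with $k^2<1/3$ is spectrally stable for large $b$. Indeed, suppose $\nu=iQ\ne0$ and $R\ge a_k^2+Q^2$. Then $B_i^2/R^2\le\min(1/2,\,4k^2Q^2/a_k^4)$, and Eq.~\eqref{R} gives
\[
|g|^2a_k^4+2bca_k^2Q^2\le R^2+B_r^2\le|g|^2(a_k^4+8k^2Q^2),
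\]
which is false for large $b$. This will apply to $k_{\rm d}$, because $\kappa^2<9/41$.

\paragraph*{Convective instability.}
We look for the front in the form
\[
A=e^{-i(\kappa x+\omega t)}\,\Phi(X,\theta),\qquad
\Phi=\sum_n\Phi_n(X)e^{in\theta},\qquad X=\eps x,\quad\theta=px-\Omega t,
\]
with $\omega=-b\kappa^2-\kappa\Delta+2ca^2+\eps\mu$ and $\Omega=\omega_q-\omega=bp^2+O(1)$. The real numbers $\Delta$ and $\mu$ are unknown and of order one. With $k_n=np-\kappa$, Eq.~\eqref{cgl} becomes $L\Phi=N(\Phi):=g|\Phi|^2\Phi$, where $L$ acts on $\Phi_n$ by
\begin{align}
L_n={}&(i\eps+\eps^2)\partial_X^2-(2np-2i\eps k_n+\eps\Delta)\partial_X-ibp^2n(n-1)\nonumber\\
&+1-k_n^2+i(2-n)ca^2+i(1-n)\eps\mu .
\label{Ln}
\end{align}
The large term vanishes only for the sideband $n=0$ and the carrier $n=1$. We put
\begin{equation}
\Phi=U+Ve^{i\theta}+\eps\beta\,\big(V^2\bar Ue^{2i\theta}+U^2\bar Ve^{-i\theta}\big)+E,
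\qquad\beta=\frac{ig}{2p^2},
\label{ans}
\end{equation}
where the remainder $E$ has no harmonic $n=0$. This value of $\beta$ cancels the terms of order one in the equations $n=2$ and $n=-1$. With $I=|V|^2$ and $J=|U|^2$,
\begin{align}
N_0&=g\,[\,J+2I+\eps(\bar\beta I^2+2\beta IJ)\,]\,U+\tilde N_0,\nonumber\\
N_1&=g\,[\,I+2J+\eps(\bar\beta J^2+2\beta IJ)\,]\,V+\tilde N_1,\nonumber
\end{align}
where $\tilde N_0$ and $\tilde N_1$ collect the terms containing $E$ or at least two factors $\eps$.

We introduce the variables $y,\rho,\tau,Y,z,\sigma,w$ by
\begin{gather*}
I=a^2(1-y),\qquad J=2a^2y(1+\rho),\qquad y=\frac1{1+e^{-s\tau}},\qquad Y=\frac{2a^2y}{\eps},\\
u:=U'/U=z+\kappa-i\Delta/2,\qquad z=g\sigma+iw\quad(\sigma,w\text{ real}).
\end{gather*}
A prime denotes $d/dX$ and a dot $d/d\tau$. We require $V'=(h_0+\eps h_1)V$, where
\begin{align*}
2p\,h_0&=g(a^2-I-2J)=-gps\,y\,(1+4\rho/3),\\
2p\,h_1&=ih_0^2-\frac{ig}{p}\,[\,I\re h_0+2J(\kappa+\sigma)\,]+(2iq-\Delta)h_0-g(\bar\beta J^2+2\beta IJ).
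\end{align*}
This solves the equation $n=1$ through order $\eps$, since the first two terms of $2ph_1$ are the leading part of $iV''/V$. The definitions of $y$ and $\rho$ then give
\begin{equation}
\tau'=1+\tfrac43\rho+\eps\Pi,\qquad
\tau'\dot\rho=(1+\rho)\,[\,2(\kappa+\sigma)-s(1-y)\tau'\,],
\label{rho}
\end{equation}
where $\Pi=-2\re h_1/(sy)$ is a polynomial in $y,\rho,\sigma,\Delta$. The equation $n=0$, divided by $i\eps U$, is exactly
\begin{equation}
(1-i\eps)\,\tau'\dot z=z_0^2-z^2+(c-i)Y\rho-W+i\eps u^2+f,
\label{z}
\end{equation}
with $f=\tilde N_0/(i\eps U)$ and
\[
W=\frac{s^2}{18}\left[\,|g|^2(y^2-2y)-4g^2y(1-y)(1+\rho)\right],\qquad
z_0^2=\Big(\kappa-\frac{i\Delta}2\Big)^2-\mu-\frac{|g|^2s^2}{18}.
\]
We use the complex number $z_0$ as the unknown in place of $(\Delta,\mu)$. In particular $\Delta=-\im(z_0^2)/\kappa$.

At leading order this system can be solved exactly. Take $\rho=O(\eps)$, keep $Y\rho$, and drop $f$ and the terms of order $\eps$. Equation~\eqref{rho} gives
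\[
\sigma_*=\sigma_0-sy/2,\qquad\sigma_0=s/2-\kappa=(3q-5\kappa)/2>0 .
\]
We multiply Eq.~\eqref{z} by $\bar g$ and take the real part, which eliminates $Y\rho$. We use $\dot y=sy(1-y)$, $\re(\bar gz)=|g|^2\sigma+cw$ and $\re(\bar gz^2)=|g|^2\sigma^2-w^2$. With $z_0=g\sigma_0+iw_0$, the result is
\begin{equation}
c\,\dot w-w^2+w_0^2+|g|^2\left[\frac{37}{36}s^2y^2-s(4q-5\kappa)\,y\right]=0 .
\label{ric}
\end{equation}
Since $\Gamma(\Gamma-c)=37|g|^2/36$, it has the solution
\[
w_*=w_0+s(\Gamma-c)\,y,\qquad w_0=\frac{cs}2-\frac{18}{37}\Gamma(4q-5\kappa).
\]
Write $z_*=g\sigma_*+iw_*$ and $z_{*0}=g\sigma_0+iw_0$. The remaining real equation in \eqref{z} defines $Y\rho_*$ as a quadratic polynomial in $y$ that vanishes at $y=0$. Hence $\rho_*$ and $\dot\rho_*$ are $O(\eps)$ uniformly.

From $\Gamma>8c/5$ and $0<4q-5\kappa<4s/3$ we get the signs
\begin{align}
w_0<\im z_{*0}&=c(3q-4\kappa)-\tfrac{18}{37}\Gamma(4q-5\kappa)<0,\nonumber\\
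w_\infty:=w_*|_{y=1}&>s\left(\tfrac{13}{37}\Gamma-\tfrac c2\right)>0 .
\label{signs}
\end{align}
Therefore $-\im(z_{*0}^2)/\kappa=-2\sigma_0\im z_{*0}/\kappa$ is positive. This number is $\Delta_0$.

\paragraph*{Perturbed states.}
We now show that an exact solution lies near this approximate one. We treat $f$ as given, solve for $U$ and $V$, then for $E$, and finally recompute $f$.

\medskip\noindent{\em Step 1: the linearized envelopes.}
Let $\rho=\rho_*+r$, $z=z_*+\zeta$, $z_0=z_{*0}+\zeta_0$ and $\alpha=\re\zeta$. Equations \eqref{rho} and \eqref{z} take the form
\begin{equation}
\dot r=2\alpha-\tfrac43s(1-y)\,r+F_1,\qquad
\dot\zeta=-2z_*\zeta+(c-i)Yr+2z_{*0}\zeta_0+F_2 .
\label{lin}
\end{equation}
We claim that, for small $\eps$ and any bounded continuous $F$, there is a unique bounded solution $(r,\zeta,\zeta_0)$, and that in supremum norms
\begin{equation}
\|(1+Y)r\|+\|\zeta\|+|\zeta_0|\le C\big(\|(1+Y)^{1/2}F_1\|+\|F_2\|\big).
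\label{est}
\end{equation}
Suppose that \eqref{est} fails. Take a sequence $\eps\to0$ along which its left side equals $1$, the norm of $F$ tends to $0$, and $\zeta_0$ converges.

First consider the core of the front. The combination $\xi=\re(\bar g\zeta)$ obeys
\begin{equation}
\dot\xi=\frac{2w_*}c\,\xi-2\Big(\frac{w_*}c+\re(\bar gz_*)\Big)\alpha+2\re(\bar gz_{*0}\zeta_0)+\re(\bar gF_2).
\label{xi}
\end{equation}
By \eqref{signs}, the positive function $\exp(-\int_0^\tau2w_*/c)$ decays exponentially at both ends. Multiply \eqref{xi} by it and integrate. The terms in $\xi$ cancel. On bounded intervals $r=O(\eps)$, so the first equation of \eqref{lin} shows that $\alpha\to0$ weakly. Hence $\re(\bar gz_{*0}\zeta_0)\to0$.

Next consider the leading edge. Shift $\tau$ so that $Y=1$ at the origin. A subsequence converges locally uniformly to a solution of \eqref{lin} with $y=0$, $Y=e^{s\tau}$ and $F=0$, for which $(1+Y)r$ and $\zeta$ are bounded. At $\tau=-\infty$ the eigenvalues of this system are $-4s/3$, $-2z_{*0}$ and $-2\bar z_{*0}$, all with negative real part. So only one solution is bounded there for a given $\zeta_0$. It is the entire series $r=\sum_{j\ge0}r_jY^j$, $\zeta=\sum_{j\ge0}\zeta_jY^j$, where $(js+2z_{*0})\zeta_j=(c-i)r_{j-1}$ for $j\ge1$ and
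\[
r_0=\frac{3\re\zeta_0}{2s},\qquad
r_j=\frac{2\,(cjs-2w_0)}{(j+\frac43)\,s\,|js+2z_{*0}|^2}\;r_{j-1}.
\]
All the ratios are positive, so $Yr$ is bounded only if $\re\zeta_0=0$. The core condition then reads $w_0\im\zeta_0=0$. Thus $\zeta_0\to0$.

It remains to obtain uniform convergence. Undo the shift, fix a large $M$, and define $\tau_1$ by $Y(\tau_1)=M$. For $\tau\le\tau_1$ the matrix of \eqref{lin} is a stable constant matrix plus an integrable $O(Y)$ term. By Gronwall's inequality, $(r,\zeta)\to0$ uniformly there. For $\tau\ge\tau_1$ set $\phi_\pm=\alpha\pm(cY/2)^{1/2}r$. Since $0\le\dot Y\le sY$,
\[
\dot\phi_\pm=\pm(2cY)^{1/2}\phi_\pm+O(|\phi_+|+|\phi_-|+|\xi|)+o(1).
\]
Integrate $\phi_-$ forward from $\tau_1$ and $\phi_+$ backward from $+\infty$. Integrate \eqref{xi} forward from $\tau_1$ to $0$ and backward from $+\infty$ to $0$. On $\tau\ge\tau_1$, and with $C$ independent of $M$, this gives
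\begin{equation}
\|Y^{1/2}\phi_\pm\|\le C\|\xi\|+o(1),\qquad
\|\xi\|\le C\|\alpha\|+o(1)\le CM^{-1/2}\max_\pm\|Y^{1/2}\phi_\pm\|+o(1).
\label{fs}
\end{equation}
For large $M$ all these norms tend to zero. This is a contradiction, and \eqref{est} follows.

For solvability we use Palmer's theorem \cite{Palmer}. A linear system with hyperbolic limits defines a Fredholm operator on bounded functions, and its index is the unstable dimension at $-\infty$ minus that at $+\infty$. Here the eigenvalues at $+\infty$ are $\pm(2cY)^{1/2}+O(1)$ and $2w_\infty/c+o(1)$, so the index is $-2$. The two real unknowns in $\zeta_0$ raise it to $0$. By \eqref{est} the operator is injective, hence bijective.

\medskip\noindent{\em Step 2: the nonlinear envelopes.}
Let $\mathcal F$ be the set of continuous functions $f(\tau)$ with $|f|\le\eps^{1/2}(1-y)^{1/8}$. For $f\in\mathcal F$, solve \eqref{rho} and \eqref{z} for the derivatives and put into $F$ all terms not displayed in \eqref{lin}. In $F_1$, each term is either $O(\eps)$, or is at least quadratic and contains $r$. In $F_2$, each term is at least quadratic or contains one of the factors $\eps$, $f$ and $yr=O(\eps)Yr$.

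Since $(1+Y)^{1/2}=O(\eps^{-1/2})$, the map $F$ has size $O(\eps^{1/2})$ at the origin in the norms of \eqref{est}. Its Lipschitz constant on a ball of radius $\delta$ is $O(\delta+\eps^{1/2})$. By contraction there is a unique small solution, and it has size $O(\eps^{1/2})$. In particular
\begin{equation}
\Delta=\Delta_0+O(\eps^{1/2}).
\label{D}
\end{equation}
We recover $X$, $U$ and $V$ by integration, with $X=0$ and $U>0$ at $\tau=0$, and $V(-\infty)=a$. Because $Y\rho$ is bounded, so are $z'$, $U''/U$ and $V''/V$.

For fixed $\eps$, the pair $(\rho,z)$ converges exponentially as $\tau\to+\infty$, uniformly in $f\in\mathcal F$. To see this, subtract from it a translate by at most one unit of $\tau$. The difference obeys \eqref{lin} with $\zeta_0=0$. Its forcing is bounded by $O(\eps^{1/2})$ times the difference itself, plus a multiple of $e^{-s\tau/8}$. On a half-line where $w_*\ge w_\infty/2$, the integrations leading to \eqref{fs} remain valid with a weight $\min(e^{\gamma\tau},\Lambda)$, for small $\gamma>0$. Letting $\Lambda\to\infty$ gives exponential decay of the difference.

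The limit is an equilibrium with $y=1$ and $f=0$, so $\kappa+\sigma=0$ there. It is therefore an exact plane wave, which we denote by $\Phi_{\rm d}$. Its wavenumber and group velocity are
\begin{equation}
k_{\rm d}=-\kappa+\eps\,(w_\infty-c\kappa-\Delta/2)+O(\eps^{3/2}),\qquad
v+2(b-c)k_{\rm d}=2w_\infty+O(\eps^{1/2})>0 .
\label{kd}
\end{equation}

\medskip\noindent{\em Step 3: the other harmonics.}
We use the weight $m=|U||V|^{1/4}$ and the norm $\|E\|_m=\sum_n\sup_X|E_n|/m$. Products are bounded in this norm because $m$ is bounded. We have
\begin{equation}
m'/m=\tfrac12s(1-y)-\tfrac18sy+O(\eps^{1/2}).
\label{m}
\end{equation}
Let $\mathcal L$ be the linearization of $L-N$ at $U+Ve^{i\theta}$, restricted to the harmonics $n\ne0$:
\begin{align*}
(\mathcal LE)_n={}&[L_n-2g(I+J)]E_n-2g\,(U\bar VE_{n+1}+\bar UVE_{n-1})\\
&-g\,(U^2\bar E_{-n}+2UV\bar E_{1-n}+V^2\bar E_{2-n}).
\end{align*}
We claim that $\mathcal L$ has an inverse of norm $O(1)$.

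The characteristic roots of $L_n-2ga^2$ are $\ell_n^\pm=i(K_n^\pm-np)/\eps$, where $K_n^\pm$ solve
\[
(1+ib)K^2-(2\kappa-i\Delta)K=i(n\Omega+\eps\mu).
\]
For $n\le-1$ their real parts have opposite signs and size $p|n|^{1/2}\eps^{-1}(1+O(\eps))$. For $n\ge1$,
\[
\re\ell_n^\pm=\kappa\mp\tfrac12p\sqrt n+O(\eps\sqrt n),\qquad
\im\ell_n^\pm=\frac p\eps\,(\pm\sqrt n-n)+O(\sqrt n).
\]
Now $\kappa-p/2=-s/6<-s/8$. Also $\kappa+p/2>s/2$, because $\kappa>q/3$. So the range of \eqref{m} lies strictly between the two real parts.

For $n\ge1$, the equation $(L_n-2ga^2)E_n=F$ splits as $E_n=E_n^++E_n^-$, with
\begin{equation}
(\partial_X-\ell_n^\pm)E_n^\pm=\mp\frac{1+O(\eps)}{2p\sqrt n}\,F,
\label{split}
\end{equation}
and it splits in the same way for $n\le-1$. One part is integrated forward and the other backward. Thus $G_n=(L_n-2ga^2)^{-1}$ has norm $O(1/n)$ for $n\ge1$ and $O(\eps/|n|)$ for $n\le-1$, and $\partial_XG_n$ has norm $O(1/\eps)$. On the harmonics $n\le-1$ and $n>n_0$, the operator $\mathcal L$ therefore has an inverse of norm $O(\eps+1/n_0)$. It suffices to invert the block $1\le n\le n_0$, for small $\eps$, with a bound independent of $n_0$.

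Write that block as a first-order system, using \eqref{split}. The component $E_n^\pm$ has the fast frequency $p(\pm\sqrt n-n)/\eps$, and the coupling coefficients have bounded derivatives. A coupling between unequal fast frequencies is removed, up to $O(\eps)$, by a change of variables that differs from the identity by $O(\eps)$. Its entries are the coupling coefficients divided by $i$ times the frequency differences. Direct couplings join only equal or adjacent values of $n$, and $\sqrt{n+1}\pm\sqrt n\ne1$ for $n\ge1$. So all off-diagonal ones are removed. Conjugate couplings occur only within $n=1$, and only that of $E_1^+$ to $\bar E_1^+$ is resonant.

The components now decouple. Apart from $E_1^+$, their growth rates are $\re\ell_n^\pm\mp(I+J-a^2)/(p\sqrt n)+O(\eps)$. Since $I+J\ge a^2$, these stay separated from $m'/m$. For $E_1^+$ we have $\ell_1^+=-ga^2/(2p)+O(\eps)$. Up to $O(\eps)$, the variable $d=E_1^+|V|/(mV)$ obeys
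\[
d'=-\big(\ln(m/|V|)\big)'\,d-(gI/p)\re d+\text{forcing}.
\]
This system is triangular in $(\re d,\im d)$. It is uniformly damped, since $(\ln(m/|V|))'\ge3s/8-O(\eps^{1/2})$. The claim follows.

When $E=0$, the residual of \eqref{ans} in the equations $n\ne0$ contains finitely many harmonics. For $n=1$ it is $O(\eps^2m)$, by the choice of $h_1$. For $n\ne0,1$ it is $\eps S_n+O(\eps^2m)$. Each term of $S_n$ is a product of $U$, $V$, their conjugates and at most one first derivative, and it contains a factor from each envelope. Hence $S_n$ and $S_n'$ are $O(m)$. For these $n$ we have $|\ell_n^\pm|\ge1/(C\eps)$, and one integration by parts gives $G_n(\eps S_n)=O(\eps^2m)$.

After subtracting these terms, the remaining equation for $E$ has a forcing $O(\eps^2)$, the linear part $\mathcal L+O(\eps)$, and quadratic and cubic terms. Contraction gives a unique small solution. The bounds on $G_n$ give
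\begin{equation}
\|E\|_m+\|\partial_\theta E\|_m+\eps\|E'\|_m\le C\eps^2 .
\label{E}
\end{equation}

\medskip\noindent{\em Step 4: the fixed point.}
By \eqref{E}, $\tilde N_0=O(\eps^2m)$. The recomputed function $\tilde N_0/(i\eps U)$ is thus bounded by $C\eps(1-y)^{1/8}$, so it lies in $\mathcal F$. Give $\mathcal F$ the topology of local uniform convergence. For fixed $\eps$, Eq.~\eqref{E} shows that the image of this map is equicontinuous and that the tails in $n$ are uniformly small. The map is continuous: if $f_j\to f$, every subsequence of the corresponding solutions has a convergent subsequence, and the limit is fixed by the uniqueness in Steps 2 and 3. The Schauder-Tychonoff theorem gives a fixed point, which solves all the harmonic equations.

The series for $A_t$, $A_x$ and $A_{xx}$ converge uniformly, by \eqref{split} and $K_n^\pm=O(|n|^{1/2})$. So $A$ is a classical solution. Moreover $\Phi=U+Ve^{i\theta}+O(\eps)$ in $C^1(X,\theta)$, and
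\begin{equation}
\big(\ln|U/V|\big)'=s/2+O(\eps^{1/2}).
\label{growth}
\end{equation}
Hence $\Phi$ has exactly one zero modulo $2\pi$ in $\theta$. It is nondegenerate and lies near $y=1/3$. This is one dislocation per period $2\pi/\Omega$, at a fixed position. The stated profile follows from $\tau'=1+O(\eps^{1/2})$. Upstream, $\Phi-ae^{i\theta}$ has the size of $U$, whose spatial rate is $s/2+O(\eps^{1/2})>\kappa$. Together with \eqref{D} and \eqref{kd}, this proves (b).

\paragraph*{Finite box.}
From now on $\eps$ is fixed. For each of the two end states there is a line $\re\nu=\eta>0$ on which both eigenvalues of \eqref{mat} have negative real part. For $A_q$ we take $\eta=\eps\kappa$, by \eqref{line} and \eqref{D}. For the downstream wave any sufficiently small $\eta$ will do. Indeed, its only neutral mode is at $\nu=0$, where $d\lambda/d\nu<0$ by \eqref{kd}. By continuation from large $\lambda$, whenever $\re\lambda\ge0$ there are two spatial roots $\nu$ on each side of the line.

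Neither boundary supports a mode of its own. Suppose that a nonzero solution built on two roots $\nu_1,\nu_2$ from the same side vanishes at a point. Then the two roots share an eigenvector of \eqref{mat}, and both components of that vector are nonzero. So $P(\nu_1)=P(\nu_2)$ and $\bar P(\nu_1)=\bar P(\nu_2)$. For a double root the conditions are $P'=\bar P'=0$. In both cases $\Sigma:=v/(1+ib)-2ik$ is real and equals $\nu_1+\nu_2$.

For $k=q$ this is impossible, since $\im\Sigma<0$. For $k=k_{\rm d}$, choose $\eta<\re\Sigma/2$. If $\Sigma$ is real, the roots are symmetric under $\nu\mapsto\Sigma-\nu$. The two left roots then have real part below $\Sigma/2$ and the two right roots have real part above it. This contradicts $\nu_1+\nu_2=\Sigma$. The linearized outlet condition is $\psi_{xx}=0$. It is treated by applying the same argument to $\psi_{xx}$, because the right roots are nonzero.

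As the length of the box grows, the normalized characteristic determinant for $A_q$ tends to the product of the inlet and outlet determinants, as in Ref.~\cite{SS}. We have just shown that these do not vanish for $\re\lambda\ge0$. The convergence is uniform in $\lambda$: for large $|\lambda|$ the two components decouple asymptotically, and $\nu^2\sim\lambda/(1\pm ib)$. This proves the last statement of (c).

The same facts solve the linearized time-periodic problems on half-lines. Put $X_\pm=\eps x_\pm$. We linearize at $\Phi_{\rm u}=ae^{i\theta}$ on $X\ge X_-$, with the inlet condition and the weight $e^{-\kappa X}$. We linearize at $\Phi_{\rm d}$ on $X\le X_+$, with the outlet condition and the weight $e^{-\eta(X-X_+)/\eps}$. In both cases the harmonics are coupled in pairs by \eqref{mat}, with $\lambda\in i\Omega\mathbb Z$, so each pair is uniquely solvable. For large $|n|$, the $j$th $x$-derivative of the response to a forcing has norm $O(|n|^{j/2-1})$, for $j=0,1,2$. We therefore measure solutions by summing, over $n$ and $j$, the weighted suprema of these derivatives multiplied by $(1+|n|)^{1-j/2}$. The solution operators are then bounded, independently of $X_\pm$.

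Steps 3 and 4 are unchanged if we solve $L\Phi-N(\Phi)=H$ with $\|H\|_m\le\eps^3$, adding $H_0$ to $\tilde N_0$. Choose $X_0$ so large that, for $|X|\ge X_0-1$, the field $\Phi$ is close to $\Phi_{\rm u}$ or $\Phi_{\rm d}$, uniformly in $f$ and $H$. Let $\chi$ be a smooth cutoff equal to $0$ for $|X|\le X_0$ and to $1$ for $|X|\ge X_0+1$. We look for the global mode as $\Phi+\chi Z$, with one function $Z$ for each end. At the end ${\rm e}={\rm u}$ or ${\rm d}$ we solve
\begin{equation}
[L-DN(\Phi_{\rm e})]Z=\chi_{\rm e}\int_0^1[\,DN(\Phi+t\chi Z)-DN(\Phi_{\rm e})\,]Z\,dt,
\label{Z}
\end{equation}
and require $\Phi+Z$ to satisfy the corresponding condition in \eqref{bc}. Here $\chi_{\rm e}$ is supported in $|X|\ge X_0-1$ at that end, and equals $1$ for $|X|\ge X_0$.

The right side of \eqref{Z} and the nonlinear part of the outlet condition have small Lipschitz constants. The outlet mismatch of $\Phi$ tends to zero as $X_+\to\infty$. The weighted inlet mismatch is at most $Ce^{-\kappa X_-}|U(X_-)|$. It tends to zero as $X_-\to-\infty$ because $\sigma_0>0$, that is, because the front is steeper than the linear mode. By contraction, $Z$ exists, depends continuously on $(f,H)$, and tends to zero uniformly as both ends recede.

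We now recompute $H$ as $\chi LZ-L(\chi Z)$, which involves only $Z$ and its first $x$-derivative. Consider the compact convex set of forcings supported in $X_0\le|X|\le X_0+1$ with
\[
\sum_n(1+|n|)^{1/2}\sup|H_n|/m\le\eps^3,\qquad \operatorname{Lip}H_n\le1+|n| .
\]
For a long box the recomputed $H$ lies in this set. The Schauder-Tychonoff theorem applied to the pair $(f,H)$ gives a fixed point. By \eqref{Z}, $\chi LZ=N(\Phi+\chi Z)-N(\Phi)$, so at the fixed point $\Phi+\chi Z$ solves \eqref{cgl} and \eqref{bc}. The correction vanishes in the core and is too small to create a zero elsewhere. Equation~\eqref{D} still holds. This completes the proof of (c).

\paragraph*{Discussion.}
Two features of the solution deserve comment.

{\em (i) Origin of the subcriticality.} The cubic term in \eqref{cgl} is saturating. However, the carrier damps the sideband twice as strongly as the sideband damps itself, so a sideband that depletes the carrier improves its own gain. Equation~\eqref{ric} is the Riccati form of a bound-state problem, as for pacemakers in oscillatory media \cite{Kuramoto}. Here the pacemaker is the front itself, and it sends the sideband upstream. By a change of frame, the front of part (b) moves upstream at every drift between $v_{\rm a}$ and the value \eqref{vdag}. At those drifts, linear theory carries all localized disturbances downstream.

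{\em (ii) Structure of the global mode.} By \eqref{growth}, the relative modulation $|U/V|$ grows exponentially up to the dislocations, with no saturation. Beyond them the relative modulation $|V/U|$ decays exponentially. The modulation wavenumber is $q-k_{\rm d}$ at leading order. These three properties were reported in the experiment \cite{GCD}. The comparison is only qualitative. Our coefficients are not fitted to hydrothermal waves, for which higher-order terms matter \cite{GCD2}, and our upstream wave is imposed at the inlet.

The gap $\Delta_0$ is of order one, while $v_{\rm a}$ is of order $b$. For example, $q^2=4/7$ and $c=1$ give $\Delta_0\simeq0.36$. The gap closes at $q^2=25/41$, where the front ceases to be steeper than the linear mode. The lower bound $9/17$ was needed only in Step 3, and the leading-order front exists for all $1/2<q^2<25/41$. The theorem does not exclude an onset at the absolute threshold for other coefficients, as found in Ref.~\cite{CC99}.

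In conclusion, the cubic CGL equation has global modes with a stationary dislocation front at a finite distance from the absolute threshold, on its convective side. In a long box they coexist with a spectrally stable uniform wave. In this sense the transition is subcritical, as Garnier, Chiffaudel and Daviaud suggested for their system. A proof of a full hysteresis loop would also require the stability of these modes, which we have not established.

\end{document}
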